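# Exact Confidence Intervals for Calibrated Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on a counterfactual in a calibrated model when the empirical moments are jointly normal with known standard errors and unknown correlations. We construct a confidence interval that uses the ordinary normal critical value and is valid in finite samples in every model, however nonlinear or weakly identified, with any number of moments. We then solve the efficiency problem exactly in a class of nonlinear models. Suppose the counterfactual is monotone in a fixed set of efficiently selected moments. Some valid procedure attains the two-point bound on worst-case power at every parameter value if and only if a curvature measure lies between two normal quantiles. That procedure is essentially unique and coincides with ours. It is also the customary sensitivity analysis: vary the selected moments over their marginal confidence intervals and report the range of the counterfactual. In generic smooth identified models, a trimmed version of our interval is efficient up to an exponentially small error.

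## 1 Introduction

A calibrated model is usually disciplined by estimates from several sources. Each source reports a standard error, but none reports how its estimate covaries with the others. Cocci and Plagborg-Møller (2025, henceforth CPM) showed that this information suffices for inference. They linearize the model and bound the variance of the resulting estimator by assuming perfect correlation. They then minimize that bound by selecting a just-identifying set of moments.

Structural models are often far from linear on the scale of the sampling error, especially when they are weakly identified. Two questions then arise. Can one obtain valid intervals without inflating the critical value to allow for nuisance parameters and curvature? And which valid interval is the most accurate, among all procedures?

The answer to the first question is yes, for every model (Theorem 1). We insert CPM's moment loadings into an exponential criterion and project the accepted parameter values. In a linear model this returns CPM's efficient interval.

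Our main result answers the second question (Theorem 2). It concerns models in which the counterfactual is a monotone function of a stable selection of moments. Let $\kappa$ be the curvature of its level sets, in a normalization given below. The range of the counterfactual over the marginal 95% intervals has error probability at most 2.5% in each tail, under all correlations, *if and only if* $|\kappa|\le1.96$. If $|\kappa|\le0.84$, its endpoints maximize worst-case power among all valid procedures. They do so simultaneously at every parameter value and against every false value that can be excluded with probability 80%. Beyond this threshold, no valid procedure attains the power bound at all these points. The constants do not depend on the number of moments, and the statements have no remainder terms.

The reason is that the worst-case standard error already pays for nonlinearity. Curvature of the level sets creates bias only when the errors in different moments fail to move together. The same failure pushes the variance below its worst case. Heuristically, if a share $s^2$ of the error variance is common, the standard deviation is $s$ and the bias is at most $\kappa(1-s^2)/2$. The quantile $sz+\kappa(1-s^2)/2$ stays below the critical value $z$ for all $s\in[0,1]$ precisely when $\kappa\le z$.

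The conditions need only hold near the truth (Theorem 3), and they do so in large samples in generic smooth identified models. For a test directed at one alternative, we find the exact power envelope for a class of nonconvex null hypotheses, without any condition on moment selection (Theorem 4).

**Literature.** CPM's guarantees are first-order asymptotic, require strong identification, and compare asymptotically linear estimators. Cha, Sasaki and Tan (2026) add lower bounds on first-order standard errors and discuss extensions by Vohra (2025). De Oliveira, Ishii and Lin (2021) show that a single information source is optimal under unknown correlation in decisions with two states and two actions.

Finite-sample validity in nonlinear models can be obtained by projecting a joint confidence set, as Abdelkhalek and Dufour (1998) do for calibrated models. This inflates the critical value. With known covariances, Andrews and Mikusheva (2016) reduce the inflation using a curvature bound, and Chaudhuri and Zivot (2011) and Andrews (2018) use score statistics to recover first-order efficiency. We borrow from the latter papers the idea of evaluating efficient loadings at the hypothesized parameter. The inequality of Székely and Bakirov (2003), which CPM use for joint tests, would also validate a weighted quadratic criterion for two-sided inference. The exponential criterion is what delivers our exact efficiency result.

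The two-point power bound follows Donoho (1994) and Armstrong and Kolesár (2018), who attain such bounds for linear functionals on convex parameter spaces. We attain it without linearity or convexity. Our tail bound uses the inequality of Ehrhard (1983) in the manner of Kwapień (1994) and Paouris and Valettas (2018); see also Chen (2023).

**Outline.** Section 2 states the problem. Section 3 constructs the interval and proves its optimality. Section 4 treats directed tests. Section 5 concludes. The longer proofs are in the Appendix.

## 2 Setup

The parameter $\theta$ lies in an arbitrary set $\Theta$. The model implies moments $h(\theta)\in\mathbb R^p$ and a counterfactual $r(\theta)\in\mathbb R$. We divide each moment by its standard error.

**Assumption 1.** *We observe $\hat\mu=h(\theta)+\varepsilon$, where $\varepsilon\sim N(0,V)$ and $V$ is an unknown, possibly singular, correlation matrix.*

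As in Andrews and Mikusheva (2016), we treat the reduced form as exactly normal and leave the structural model unapproximated. All finite-sample statements refer to this setting.

Fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function. A possibly randomized lower confidence bound $\tilde\ell$ is *valid* if
$$P_{\theta,V}(\tilde\ell>r(\theta))\le\alpha\quad\text{for all }\theta\text{ and }V.$$
Upper bounds are obtained from $-r$. Thus $\alpha=0.025$ and $z=1.96$ give an equal-tailed 95% interval.

Where $h$ and $r$ are differentiable, write $G(\theta)$ for the Jacobian of $h$ and $\lambda(\theta)$ for the gradient of $r$. The *efficient loadings* at $\theta$ solve
$$\min_x\|x\|_1\quad\text{subject to}\quad G(\theta)'x=\lambda(\theta).\tag{1}$$
This is CPM's median regression, evaluated at $\theta$ instead of at an estimate.

Throughout, $\mathbf 1$ is a vector of ones and $Z,Z_1,Z_2,\dots$ are independent standard normal variables. For $a\ne0$ and a probability vector $w$, define
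$$L_{a,w}(\Delta)=\frac1a\log\sum_j w_j\exp(a\Delta_j).$$
This number lies between the smallest and largest coordinates of $\Delta$.

## 3 Confidence intervals and moment selection

We first construct a bound that is valid in every model. We then determine when it is efficient.

### 3.1 Validity in every model

**Lemma 1.** *Let $\varepsilon$ be a centered normal vector with unit variances. For every probability vector $w$ and all $a,u>0$,*
$$P\big(L_{a,w}(\varepsilon)\ge \mathrm{cv}(a,u)\big)\le1-\Phi(u),\qquad \mathrm{cv}(a,u)=u+\frac{\max\{a-u,0\}^2}{2a}.$$

*Proof.* See the Appendix.

For $u\ge a$ the lemma gives the tail of a single standard normal variable. We apply it with $a=u=z$.

Choose any nonrandom loadings $x(\theta)\in\mathbb R^p$. We recommend (1) wherever it has a solution. Call $\theta$ *accepted* if
$$\sum_{j=1}^p|x_j(\theta)|\exp\Big\{z\,\operatorname{sign}(x_j(\theta))\,\big(\hat\mu_j-h_j(\theta)\big)\Big\}\le \exp(z^2)\,\|x(\theta)\|_1,\tag{2}$$
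and define
$$\hat\ell=\inf\{r(\theta):\theta\text{ is accepted}\}.$$
Our probability bounds for such infima are proved by comparison with Borel events, so no measurability condition on $h$ or $r$ is needed.

**Theorem 1.** *Under Assumption 1, $\hat\ell$ is valid for every $\Theta$, $h$, $r$ and every choice of loadings.*

*Proof.* It suffices that the true $\theta$ is accepted with probability at least $1-\alpha$. This is immediate if $x(\theta)=0$. Otherwise, (2) says that $L_{z,w}\le z$ at the vector of signed errors $\operatorname{sign}(x_j)\varepsilon_j$, with $w_j=|x_j|/\|x\|_1$. Apply Lemma 1 to the coordinates with $x_j\neq0$. ∎

**Remarks.**

1. Let $h(\theta)=G\theta$ and $r(\theta)=\lambda'\theta$ on $\mathbb R^k$. Let $x$ solve (1) and load on linearly independent rows of $G$. By Jensen's inequality, an accepted $\theta$ satisfies $r(\theta)\ge x'\hat\mu-z\|x\|_1$. Equality holds at any $\theta$ whose signed residuals on those rows all equal $z$. So $\hat\ell$ is exactly CPM's efficient bound.

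2. At the true $\theta$, (2) defines a convex set of errors. If $\varepsilon$ is only approximately normal, coverage falls by at most the approximation error over convex sets, uniformly over models.

3. Joint normality can be dropped at a small cost. Suppose each $\varepsilon_j$ is standard normal and the dependence is arbitrary. Put $c=z/2-z^{-1}\log(2\alpha)$. For every event $A$ with $P(A)>\alpha$,
$$E[\exp(\pm z\varepsilon_j)\mid A]\le E[\exp(zZ)\mid Z>z]=\exp(zc).$$
Hence the event $L_{z,w}>c$ has probability at most $\alpha$, and Theorem 1 holds with $\exp(zc)$ in place of $\exp(z^2)$. At the 95% level, $c=2.51$. Other known continuous error distributions can first be transformed to normal ones.

### 3.2 Exact efficiency

A good lower bound exceeds false values $t<r(\theta)$ with high probability. Like CPM, we evaluate performance under the worst correlation matrix. Define
$$d(\theta,t)=\inf\{\|h(\theta)-h(\vartheta)\|_\infty: r(\vartheta)\le t\}.$$

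**Lemma 2.** *In every model, every valid bound $\tilde\ell$ satisfies*
$$\inf_V P_{\theta,V}(\tilde\ell>t)\le\Phi\big(d(\theta,t)-z\big).\tag{3}$$

*Proof.* Take $\vartheta$ with $r(\vartheta)\le t$, and let $D=\|h(\theta)-h(\vartheta)\|_\infty$. Rejecting $\vartheta$ when $\tilde\ell>t$ is a level-$\alpha$ test. If $D=0$, its power is at most $\alpha=\Phi(-z)$. Otherwise put
$$s=\frac{h(\theta)-h(\vartheta)}{D},\qquad V^*=ss'+\operatorname{diag}(1-s_j^2).$$
Under $V^*$ we can write $\hat\mu=h(\vartheta)+sU+\xi$. The $\xi_j\sim N(0,1-s_j^2)$ are independent of one another and of $U$. The variable $U$ is $N(0,1)$ under $\vartheta$ and $N(D,1)$ under $\theta$. It is observed, because some $|s_j|=1$. The Neyman–Pearson lemma bounds the power by $\Phi(D-z)$. Take the infimum over $\vartheta$. ∎

For $b>0$, call a valid bound *$b$-efficient* if (3) holds with equality for all $\theta$ and all $t\in r(\Theta)$ with $d(\theta,t)\ge z+b$. For example, $b=0.84$ requires optimality wherever (3) permits power of at least 80%.

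This is a demanding requirement. A single procedure must match, at every $\theta$ and $t$, a researcher who knows the least favorable correlation matrix and has only two parameter values to distinguish. We characterize when it can be met in the following models. A subscript $S$ denotes a subvector.

**Assumption 2 (stable selection).** *There is a set $S$ of $m\ge1$ moments such that, after reversing the signs of some moments:*

*(i) $h_S(\Theta)=\mathbb R^m$ and $r(\theta)=\rho(h_S(\theta))$, where $\rho$ is twice continuously differentiable with strictly positive partial derivatives.*

*(ii) For every $\theta$ and $u\ne0$ there is $\vartheta$ with $h_S(\vartheta)=h_S(\theta)-u\mathbf 1$ and $|h_j(\vartheta)-h_j(\theta)|<|u|$ for all $j\notin S$.*

Part (ii) is vacuous when $S$ contains all the moments. This includes pure calibration, where $h$ is the identity. In over-identified models, (ii) expresses that $S$ is CPM's selection throughout the parameter space.

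To make this precise, let $\Theta\subset\mathbb R^k$ be open and let $h$ and $r$ be twice continuously differentiable. Say that the selection $S$ is *regular* at $\theta$ if $|S|=k$, the submatrix $G_S$ is invertible, and, after sign changes,
$$(G_S')^{-1}\lambda>0\ \text{ coordinatewise},\qquad |G_jG_S^{-1}\mathbf 1|<1\ \text{ for }j\notin S,\tag{4}$$
where $G_j$ is row $j$. By Lemma 5 in the Appendix, some selection is regular for almost every $(G,\lambda)$. Assumption 2 holds if the same $S$ and signs are regular everywhere and $h_S$ is a bijection onto $\mathbb R^k$. The efficient loadings are then $(\nabla\rho,0)$.

For $v\ne0$ with $\nabla\rho(y)'v=0$, define the *curvature*
$$\kappa(y,v)=\frac{v'\nabla^2\rho(y)\,v}{\sum_j\partial_j\rho(y)\,v_j^2}.$$
It depends only on the level sets of $\rho$, so it is unchanged by smooth increasing reparametrizations of the counterfactual. Let $\underline\kappa$ and $\bar\kappa$ be its infimum and supremum over $y$ and $v$. Both are zero by convention if $m=1$. Finally, define the *sensitivity bound*
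$$\hat\ell_S=\rho(\hat\mu_S-z\mathbf 1).$$
It evaluates the counterfactual with each selected moment at its own marginal confidence limit.

**Theorem 2.** *Impose Assumptions 1 and 2, and let $b>0$.*

*(i) The sensitivity bound is valid if and only if $\bar\kappa\le z$. In that case $\hat\ell_S=\hat\ell$ for every realization of the data, where $\hat\ell$ uses the loadings $x(\theta)=(\nabla\rho(h_S(\theta)),0)$.*

*(ii) A $b$-efficient bound exists if and only if*
$$-b\le\underline\kappa\quad\text{and}\quad\bar\kappa\le z.$$
*In that case $\hat\ell_S$ is $b$-efficient. Any other $b$-efficient bound equals it almost surely, for Lebesgue-almost every $\hat\mu$.*

*(iii) If $\bar\kappa\le a$ for some $a>0$, then $\rho(\hat\mu_S-\mathrm{cv}(a,z)\mathbf 1)$ is valid. No smaller constant is valid in all such models.*

*Proof.* See the Appendix.

The researcher need not know the curvature. The bound $\hat\ell$ is always valid, and under Assumption 2 it is $b$-efficient whenever any procedure is.

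**Analytical illustration.** Let $h$ be the identity and $\rho(y)=-\sum_j\exp(-y_j)$, with $m\geq 2$. The curvature equals $-1$. At $\alpha=0.025$, the sensitivity bound is therefore valid and $1$-efficient for every $m$. By contrast, the worst-case delta-method bound is
$$\rho(\hat\mu)-z\|\nabla\rho(\hat\mu)\|_1=(1+z)\rho(\hat\mu).$$
Under perfect correlation it exceeds the truth with probability $1-\Phi(\log(1+z))$. This is 13.9%, against a nominal 2.5%.

For a product of powers of positive moments, $|\kappa|$ is at most the reciprocal of the smallest ratio of a moment to its standard error. In CPM's just-identified menu cost application, the number of products is an increasing function of the kurtosis of price changes. Their reported moments give $|\kappa|<0.02$ at the estimates.

**Remarks.**

1. For the upper bound $\rho(\hat\mu_S+z\mathbf 1)$, the curvature changes sign. Both endpoints are thus valid if and only if $|\kappa|\le z$ everywhere. Both are $b$-efficient if and only if $|\kappa|\le\min\{z,b\}$ everywhere.

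2. The thresholds allow strong nonlinearity. Since $|v_iv_j|\le(v_i^2+v_j^2)/2$, we have $|\kappa|\le a$ whenever $\sum_i|\partial_i\log\partial_j\rho|\le a$ for all $j$. For validity at the 95% level, each sensitivity $\partial_j\rho$ may thus change at a rate of up to a factor $\exp(1.96)\approx7$ per standard error.

3. Part (ii) also determines the best excess length. Let $\beta\ge\Phi(b)$. The efficient bound exceeds $\rho(h_S(\theta)-[z+\Phi^{-1}(\beta)]\mathbf 1)$ with worst-case probability exactly $\beta$, and no valid bound does better at any $\theta$.

4. The result is special to unknown correlations. With a known nonsingular $V$, attaining the corresponding two-point bound forces the rejection region to be a half-space. Here the least favorable matrices are singular, which leaves room for curved rejection regions.

### 3.3 Efficiency under local conditions

Monotonicity and stable selection may fail far from the truth. A trimming step makes such failures nearly irrelevant. Fix $B\ge z$, put $\delta=2p\,(1-\Phi(B))$, and define
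$$\hat\ell_B=\inf\{r(\vartheta):\vartheta\text{ is accepted and }\|\hat\mu-h(\vartheta)\|_\infty\le B\}.$$

**Theorem 3.** *Under Assumption 1, $P_{\theta,V}(\hat\ell_B>r(\theta))\le\alpha+\delta$ in every model. Now fix $\theta$ and $b>0$, and suppose that for some $S$, signs and function $\rho$:*

*(a) On a neighborhood of the cube $\{y:\|y-h_S(\theta)\|_\infty\le4B\}$, $\rho$ is twice continuously differentiable with positive partial derivatives, and $-b\le\kappa\le z$ on the cube.*

*(b) Every $\vartheta$ with $\|h(\vartheta)-h(\theta)\|_\infty\le2B$ has $r(\vartheta)=\rho(h_S(\vartheta))$ and $x(\vartheta)=(\nabla\rho(h_S(\vartheta)),0)$.*

*(c) Assumption 2(ii) holds at $\theta$ for $0<u\le2B$.*

*Then, whenever $d(\theta,t)\ge z+b$,*
$$\inf_VP_{\theta,V}(\hat\ell_B>t)\ge\Phi\big(d(\theta,t)-z\big)-\delta.$$

*Proof.* See the Appendix.

Running the procedure with $\alpha-\delta$ in place of $\alpha$ restores validity. We use this adjustment in the next result, in which the standard errors shrink at the usual rate.

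**Corollary 1.** *Impose Assumption 1 with $\Theta\subset\mathbb R^k$ and $h=\sqrt n\,\bar h$. Suppose that:*

- *$\bar h$ and $r$ are twice continuously differentiable near an interior point $\theta_0$, at which some selection is regular;*
- *$\|\bar h(\theta)-\bar h(\theta_0)\|_\infty$ is bounded away from zero outside every neighborhood of $\theta_0$.*

*Fix $b>0$ and use the efficient loadings near $\theta_0$. There are $\eta,C>0$ and a neighborhood $N$ of $\theta_0$ with the following property. If $B_n\to\infty$ and $B_n\le\eta\sqrt n$, then for all large $n$ the adjusted bound is valid on all of $\Theta$ and*
$$\inf_VP_{\theta,V}(\hat\ell_{B_n}>t)\ge\Phi\big(d(\theta,t)-z\big)-C\exp(-B_n^2/2)$$
*for all $\theta\in N$ and all $t$ with $d(\theta,t)\ge z+b$.*

*Proof.* See the Appendix.

With $B_n=\eta\sqrt n$, no valid procedure improves on this worst-case power by more than $C\exp(-\eta^2n/2)$.

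## 4 Testing

Suppose we want to test $h(\theta)\in M$, for an arbitrary nonempty $M\subset\mathbb R^p$, with power directed at a given mean $\mu$. This covers parameter restrictions and specification tests. Let $d$ be the sup-norm distance from $\mu$ to $M$. Let $\pi^*$ be the supremum of the worst-case power at $\mu$ over all tests that have level $\alpha$ for every mean in $M$ and every $V$.

Write $\Delta^\pm=(\Delta',-\Delta')'$. For $b>0$, define
$$d_b=\max_w\,\inf_{\nu\in M}L_{b,w}\big((\mu-\nu)^\pm\big),$$
where $w$ ranges over probability vectors in $\mathbb R^{2p}$. A maximizer $w^*$ exists by upper semicontinuity.

Call $M$ *$b$-convex* if, for every finitely supported random element $Y$ of $M$, there is $\nu\in M$ with
$$-b^{-1}\log E\exp(-bY_j)\le\nu_j\le b^{-1}\log E\exp(bY_j)\quad\text{for all }j.$$
Convex sets qualify with $\nu=EY$. The definition relaxes convexity by letting each coordinate of $\nu$ lie anywhere between two certainty equivalents.

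**Theorem 4.** *Impose Assumption 1 and suppose $d_b\ge z+b$. The test that rejects when*
$$L_{b,w^*}\big((\mu-\hat\mu)^\pm\big)<d_b-z$$
*has level $\alpha$ and worst-case power at least $\Phi(d_b-z)$. Hence*
$$\Phi(d_b-z)\le\pi^*\le\Phi(d-z).$$
*If $M$ is $b$-convex, then $d_b=d$. In that case the test is exactly optimal whenever $d\ge z+b$.*

*Proof.* See the Appendix.

## 5 Conclusion

When correlations are unknown, the worst-case standard error provides protection against nonlinearity as well. This gives valid intervals in every model with the ordinary critical value. It also gives an exact optimality theory, with sharp curvature thresholds, under which sensitivity analysis is the efficient procedure.

Our efficiency results take joint normality and the standard errors as given, and they concern worst-case power above one half. We do not claim that $\hat\ell$ is efficient where the selected moments switch, or where the curvature exceeds the thresholds. It remains valid there.

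## Appendix: Technical lemmas and proofs

We use two classical results. Let $\gamma$ be the standard normal measure on a Euclidean space, and put $\Psi(A)=\Phi^{-1}(\gamma(A))$. For convex sets $A_1,A_2$ of positive measure and $\tau\in[0,1]$, Ehrhard (1983) proved that
$$\Psi(\tau A_1+(1-\tau)A_2)\ge\tau\Psi(A_1)+(1-\tau)\Psi(A_2).$$
If $A^s$ is the closed Euclidean $s$-neighborhood of a Borel set $A$, then $\Psi(A^s)\ge\Psi(A)+s$ (Borell, 1975; Sudakov and Tsirelson, 1978).

**Proof of Lemma 1.** Write $\varepsilon_j=o_j'g$, where the $o_j$ are unit vectors and $g$ is a standard normal vector. The function $f(g)=L_{a,w}(\varepsilon)$ is convex, 1-Lipschitz, real analytic and unbounded above. In particular, $f(g)$ has no atoms. So $H(t)=\Phi^{-1}(P(f(g)\le t))$ maps $(\inf f,\infty)$ continuously onto $\mathbb R$.

Applied to the sublevel sets of $f$, the two inequalities above show that $H$ is concave and that $H(t+s)\ge H(t)+s$ for $s>0$. Its inverse $q$ is therefore strictly increasing, convex and 1-Lipschitz. Moreover, $f(g)$ has the law of $q(Z)$.

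Let $s\in[0,1]$ be a subgradient of $q$ at $u$, so that $q(Z)\ge q(u)+s(Z-u)$. Then
$$\exp(a^2/2)=E\sum_jw_j\exp(a\varepsilon_j)=E\exp(aq(Z))\ge\exp\{a(q(u)-su)+a^2s^2/2\}.$$
Thus $q(u)\le su+a(1-s^2)/2$. The maximum of the right side over $s\in[0,1]$ is $\mathrm{cv}(a,u)$. Finally, $P(q(Z)\ge q(u))=1-\Phi(u)$. ∎

The next lemma turns a pointwise curvature bound into a global comparison.

**Lemma 3.** *Let $y,\Delta\in\mathbb R^m$. Suppose $\rho$ is twice continuously differentiable with positive partial derivatives near the cube of radius $2\|\Delta\|_\infty$ centered at $y$. Put $w=\nabla\rho(y)/\|\nabla\rho(y)\|_1$. If $a>0$ and $\kappa\le a$ on the cube, then*
$$\rho\big(y+\Delta-L_{a,w}(\Delta)\mathbf 1\big)\le\rho(y).$$
*If $a<0$ and $\kappa\ge a$ on the cube, the reverse inequality holds.*

*Proof.* For $\tau\in[0,1]$, put
$$\Delta_j(\tau)=a^{-1}\log\{1+\tau(\exp(a\Delta_j)-1)\}.$$
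This path runs from $0$ to $\Delta_j$ and satisfies $\ddot\Delta_j=-a\dot\Delta_j^2$. By monotonicity, there is a unique $T(\tau)$ with $|T(\tau)|\le\|\Delta\|_\infty$ and
$$\rho\big(y+\Delta(\tau)-T(\tau)\mathbf 1\big)=\rho(y).\tag{5}$$
It is twice continuously differentiable by the implicit function theorem, and $T(0)=0$.

Let $\pi$ be the normalized gradient of $\rho$ at the point in (5), and let $v=\dot\Delta-\dot T\mathbf 1$. Differentiating (5) once gives $\pi'v=0$. Hence $\sum_j\pi_j\dot\Delta_j^2=\sum_j\pi_jv_j^2+\dot T^2$. Differentiating again gives
$$\ddot T+a\dot T^2=(\kappa-a)\sum_j\pi_jv_j^2,$$
where $\kappa$ is evaluated at that point in direction $v$. The right side is zero if $v=0$.

Under either hypothesis, it follows that
$$\frac{d^2}{d\tau^2}\exp(aT)=a\exp(aT)\,(\ddot T+a\dot T^2)\le0.$$
By concavity,
$$\exp(aT(1))\le1+a\dot T(0)=\sum_jw_j\exp(a\Delta_j).$$
So $T(1)\le L_{a,w}(\Delta)$ if $a>0$, and $T(1)\ge L_{a,w}(\Delta)$ if $a<0$. Combine this with (5) and monotonicity. ∎

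Under Assumption 2(i), for $t\in r(\Theta)$, let $T_t(y)$ be the unique $u$ with $\rho(y-u\mathbf 1)=t$. This function is twice continuously differentiable, and its gradient is everywhere a probability vector. Thus it is 1-Lipschitz in the sup norm, and $T_t(y+u\mathbf 1)=T_t(y)+u$. Note that
$$\hat\ell_S>t\iff T_t(\hat\mu_S)>z.$$
The next lemma perturbs perfect correlation and yields the necessity of our thresholds.

**Lemma 4.** *Impose Assumption 2(i). Let $\rho(y)=t$ and $w=\nabla\rho(y)/\|\nabla\rho(y)\|_1$, and let $v\ne0$ satisfy $w'v=0$. Put $\varepsilon^\eta_j=(1-\eta^2v_j^2)^{1/2}Z_1+\eta v_jZ_2$. For each real $u$, as $\eta\to0$,*
$$P\big(T_t(y+\varepsilon^\eta)>u\big)=1-\Phi(u)+\frac{\eta^2}{2}\,\Phi'(u)\,\{\kappa(y,v)-u\}\sum_jw_jv_j^2+o(\eta^2).$$
*The same holds with $\geq$ in place of $>$.*

*Proof.* Write $T=T_t$, and let $C$ denote constants. Implicit differentiation gives $T(y)=0$, $\nabla T(y)=w$ and
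$$v'\nabla^2T(y)v=\kappa(y,v)\sum_jw_jv_j^2.$$
Smoothness near $y$ and the global Lipschitz bound give $|T(y+\Delta)-w'\Delta|\le C\|\Delta\|_\infty^2$ for all $\Delta$.

Condition on $Z_2$. As a function of $Z_1$, $T(y+\varepsilon^\eta)$ has derivative in $[1-C\eta^2,1]$. At $Z_1=u$ it equals $u+R_\eta$, where
$$R_\eta=T(y+\Delta^\eta),\qquad \Delta_j^\eta=\eta v_jZ_2+u\{(1-\eta^2v_j^2)^{1/2}-1\}.$$
Since $w'v=0$, we have $|R_\eta|\le C\eta^2(1+Z_2^2)$ and
$$R_\eta/\eta^2\to\tfrac12\{\kappa(y,v)Z_2^2-u\}\sum_jw_jv_j^2.$$
The event in question is $Z_1>u-R_\eta(1+O(\eta^2))$, with the $O$ term uniform in $Z_2$. Its boundary has probability zero. Integrate over $Z_1$ and apply dominated convergence in $Z_2$. ∎

**Proof of Theorem 2.**

*Part (i).* Suppose $\bar\kappa\le z$, and let $\vartheta$ be accepted. Put $y=h_S(\vartheta)$ and $\Delta=\hat\mu_S-y$. Condition (2) says $L_{z,w}(\Delta)\le z$, with $w$ as in Lemma 3. Hence
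$$\rho(\hat\mu_S-z\mathbf 1)\le\rho\big(\hat\mu_S-L_{z,w}(\Delta)\mathbf 1\big)\le\rho(y)=r(\vartheta).\tag{6}$$
Also, any $\vartheta$ with $h_S(\vartheta)=\hat\mu_S-z\mathbf 1$ is accepted, and such a $\vartheta$ exists. Thus $\hat\ell=\hat\ell_S$, which is valid by Theorem 1.

Conversely, suppose $\hat\ell_S$ is valid. The vector $\varepsilon^\eta$ has unit variances, so $P(T_t(y+\varepsilon^\eta)>z)\le\alpha$ whenever $\rho(y)=t$. Lemma 4 with $u=z$ gives $\kappa(y,v)\le z$.

*Part (ii), sufficiency.* We first show that
$$d(\theta,t)=T_t(h_S(\theta))\quad\text{whenever }r(\theta)>t.\tag{7}$$
Assumption 2(ii) gives "$\le$". The reverse holds because $T_t$ is 1-Lipschitz and $T_t(h_S(\vartheta))\le0$ when $r(\vartheta)\le t$.

Let $u=d(\theta,t)\ge z+b$ and $y^*=h_S(\theta)-u\mathbf 1$, so that $\rho(y^*)=t$. Apply Lemma 3 at $y^*$ with $a=-b$. Since $L_{-b,w}(\Delta)=-L_{b,w}(-\Delta)$, it gives
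$$\rho\big(y^*+\varepsilon_S+L_{b,w}(-\varepsilon_S)\mathbf 1\big)\ge t.$$
Now $\hat\mu_S-z\mathbf 1=y^*+\varepsilon_S+(u-z)\mathbf 1$. Therefore
$$L_{b,w}(-\varepsilon_S)<u-z\quad\Longrightarrow\quad\rho(\hat\mu_S-z\mathbf 1)>t.\tag{8}$$
Because $u-z\ge b$, Lemma 1 shows that the event on the left has probability at least $\Phi(u-z)$ for every $V$. With part (i) and Lemma 2, this proves $b$-efficiency.

*Part (ii), uniqueness.* Let $\tilde\ell$ be $b$-efficient. Fix $t\in r(\Theta)$, and put $\psi(\hat\mu)=P(\tilde\ell>t\mid\hat\mu)$.

For any $y$ with $\rho(y)=t$, choose $\theta$ with $h_S(\theta)=y+(z+b)\mathbf 1$. By (7), $d(\theta,t)=z+b$. Take $\vartheta$ from Assumption 2(ii) with $u=z+b$, and form $V^*$ as in the proof of Lemma 2.

Here $s_S=\mathbf 1$ and $|s_j|<1$ for $j\notin S$. So under $V^*$ the law of $\hat\mu$ is equivalent to Lebesgue measure on
$$\{y+u\mathbf 1:u\in\mathbb R\}\times\mathbb R^{p-m},$$
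and $U=T_t(\hat\mu_S)$. The test $\psi$ has level $\alpha$ at $\vartheta$ and power at least $\Phi(b)$ at $\theta$. By uniqueness in the Neyman–Pearson lemma, $\psi$ equals the indicator of $\{T_t(\hat\mu_S)>z\}$ almost everywhere on that set.

Every line parallel to $\mathbf 1$ meets $\{\rho=t\}$. By Fubini's theorem, $\psi$ is the indicator of $\{\hat\ell_S>t\}$ almost everywhere on $\mathbb R^p$. Applying this to all rational $t$ in the open interval $r(\Theta)$ proves uniqueness.

*Part (ii), necessity.* By uniqueness, $\hat\ell_S$ has the size and power of $\tilde\ell$ under every nonsingular $V$. Thus, for $\rho(y)=t$ and nonsingular $V$,
$$P\big(T_t(y+\varepsilon_S)>z\big)\le\alpha,\qquad P\big(T_t(y+\varepsilon_S)\ge-b\big)\ge\Phi(b).$$
The first event is open and the second is closed. By the portmanteau theorem, both inequalities extend to singular $V$, and in particular to $\varepsilon^\eta$. Lemma 4 with $u=z$ gives $\kappa(y,v)\le z$. With $u=-b$ it gives $\kappa(y,v)\ge-b$.

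*Part (iii).* By Lemma 3 at $y=h_S(\theta)$, noncoverage implies $L_{a,w}(\varepsilon_S)>\mathrm{cv}(a,z)$. Lemma 1 bounds the probability of this by $\alpha$.

For sharpness, let $h$ be the identity on $\mathbb R^m$ and let $\rho=L_{a,w}$ with equal weights. Its curvature is identically $a$. Take $\theta=0$ and $\varepsilon_j=sZ+(1-s^2)^{1/2}Z_j$, where $s=\min\{1,z/a\}$. As $m\to\infty$,
$$\rho(\varepsilon)\to sZ+a(1-s^2)/2\quad\text{almost surely}.$$
The $1-\alpha$ quantile of the limit is $\mathrm{cv}(a,z)$. Since $\rho(\varepsilon-c\mathbf 1)=\rho(\varepsilon)-c$, every smaller constant $c$ fails for large $m$. ∎

**Proof of Theorem 3.** The event $\mathcal E=\{\|\varepsilon\|_\infty\le B\}$ has probability at least $1-\delta$. Together with the proof of Theorem 1, this gives the coverage claim.

On $\mathcal E$, every $\vartheta$ entering the definition of $\hat\ell_B$ has $\|h(\vartheta)-h(\theta)\|_\infty\le2B$ and $\|\hat\mu-h(\vartheta)\|_\infty\le B$. By (a) and (b), Lemma 3 applies inside the cube of radius $4B$, and (6) holds. Hence
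$$\hat\ell_B\ge\rho(\hat\mu_S-z\mathbf 1)\quad\text{on }\mathcal E.$$

Write $y=h_S(\theta)$. Since $d(\theta,t)>0$, we have $\rho(y)>t$. If $\rho(y-2B\mathbf 1)>t$, monotonicity gives $\hat\ell_B>t$ on $\mathcal E$, which suffices.

Otherwise $\rho(y-u\mathbf 1)=t$ for some $u\in(0,2B]$. Conditions (b) and (c) give $u\ge d(\theta,t)\ge z+b$. On $\mathcal E$, Lemma 3 applies at $y-u\mathbf 1$ inside the same cube, so (8) holds. By Lemma 1, $\hat\ell_B>t$ with probability at least $\Phi(u-z)-\delta\geq\Phi(d(\theta,t)-z)-\delta$. ∎

**Lemma 5.** *(i) For $p\ge k$ and Lebesgue-almost every $(G,\lambda)$, some selection is regular.*

*(ii) Let $h$ and $r$ be twice continuously differentiable on an open set $N_1\subset\mathbb R^k$. Suppose that $h_S$ is injective on $N_1$, and that $S$ is regular on $N_1$ with fixed signs. Then $\rho=r\circ h_S^{-1}$ is twice continuously differentiable with positive partial derivatives, and $(\nabla\rho,0)$ is the unique solution of (1). Assumption 2(ii) holds at $\theta\in N_1$ whenever the segment from $h_S(\theta)$ to $h_S(\theta)-u\mathbf 1$ lies in $h_S(N_1)$.*

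*Proof.* (i) Maximize $\lambda'v$ over the polytope $\|Gv\|_\infty\le1$. For almost every $G$, any $k$ rows are independent and every vertex has exactly $k$ active constraints. Let $S$ index the active constraints at an optimal vertex, and change signs so that $G_Sv=\mathbf 1$. This gives the second condition in (4). The Kuhn–Tucker conditions give $(G_S')^{-1}\lambda\ge0$, and no coordinate vanishes for almost every $\lambda$.

(ii) The inverse function theorem gives smoothness and $\nabla\rho=(G_S')^{-1}\lambda>0$. So $x^*=(\nabla\rho,0)$ is feasible in (1).

Put $g=GG_S^{-1}\mathbf 1$. Then $g_S=\mathbf 1$ and $|g_j|<1$ for $j\notin S$. Every feasible $x$ satisfies
$$\|x\|_1\ge x'g=\lambda'G_S^{-1}\mathbf 1=\|x^*\|_1.$$
Equality forces $x$ to vanish outside $S$, and hence $x=x^*$.

Along the path $\vartheta(u)=h_S^{-1}(h_S(\theta)-u\mathbf 1)$, the derivative of $h(\vartheta(u))$ is $-g$. Integrating proves the last claim. ∎

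**Proof of Corollary 1.** Regularity is an open condition. So Lemma 5(ii) applies to $\bar h$ on some neighborhood $N_1$ of $\theta_0$. Shrink $N_1$ so that $\bar\rho=r\circ\bar h_S^{-1}$ has a bounded Hessian and partial derivatives bounded away from zero. The curvature of $\rho(y)=\bar\rho(y/\sqrt n)$ is then $O(n^{-1/2})$ uniformly.

By continuity and identification, we can choose $\eta$ and $N$ so that two things hold for every $\theta\in N$. The closed cube of radius $4\eta$ around $\bar h_S(\theta)$ lies in $\bar h_S(N_1)$. And every $\vartheta$ with $\|\bar h(\vartheta)-\bar h(\theta)\|_\infty\le2\eta$ lies in $N_1$.

Put $\delta_n=2p(1-\Phi(B_n))$ and $z_n=\Phi^{-1}(1-\alpha+\delta_n)$. Then $\delta_n\le2p\exp(-B_n^2/2)$ and $z_n-z=O(\delta_n)$. For large $n$, conditions (a)–(c) of Theorem 3 hold at every $\theta\in N$, with $z_n$ and $b/2$ in place of $z$ and $b$. Also $z+b\ge z_n+b/2$. Theorem 3 gives validity at level $\alpha$ and worst-case power at least
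$$\Phi(d(\theta,t)-z_n)-\delta_n\ge\Phi(d(\theta,t)-z)-O(\delta_n).\qquad∎$$

**Proof of Theorem 4.** The function $F(\Delta)=L_{b,w^*}(\Delta^\pm)$ is convex, and its gradient has $\ell_1$ norm at most one. If the mean is $\nu\in M$, then
$$F(\mu-\hat\mu)\ge F(\mu-\nu)-g'\varepsilon\ge d_b-g'\varepsilon,\qquad g=\nabla F(\mu-\nu).$$
Rejection requires $g'\varepsilon>z$. This has probability at most $\alpha$, since $g'\varepsilon$ is centered normal with variance at most one.

If the mean is $\mu$, the test rejects when $L_{b,w^*}((-\varepsilon)^\pm)<d_b-z$. By Lemma 1, this has probability at least $\Phi(d_b-z)$. The upper bound on $\pi^*$ follows from the proof of Lemma 2.

Clearly $d_b\le d$. Suppose $M$ is $b$-convex. For a finitely supported $Y$ and the associated $\nu\in M$, we have
$$E\exp\{\pm b(\mu_j-Y_j)\}\ge\exp\{\pm b(\mu_j-\nu_j)\}$$
for every $j$ and both signs. At least one of the right sides is at least $\exp(bd)$.

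Hence the convex hull of the vectors $\exp\{b(\mu-\nu)^\pm\}$, $\nu\in M$, with exponentials taken coordinatewise, is disjoint from the open set $\{q\in\mathbb R^{2p}:\max_iq_i<\exp(bd)\}$. A separating hyperplane has a nonnegative normal, which we scale to a probability vector $w$. It satisfies $L_{b,w}((\mu-\nu)^\pm)\ge d$ for all $\nu\in M$. Thus $d_b=d$. ∎

## References

Abdelkhalek, T., and J.-M. Dufour (1998). Statistical inference for computable general equilibrium models, with application to a model of the Moroccan economy. *Review of Economics and Statistics* 80.

Andrews, I. (2018). Valid two-step identification-robust confidence sets for GMM. *Review of Economics and Statistics* 100.

Andrews, I., and A. Mikusheva (2016). A geometric approach to nonlinear econometric models. *Econometrica* 84, 1249–1264.

Armstrong, T., and M. Kolesár (2018). Optimal inference in a class of regression models. *Econometrica* 86.

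Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Inventiones Mathematicae* 30.

Cha, J., Y. Sasaki, and N. M. P. Tan (2026). Bounds for standard errors in combined data. arXiv:2606.24867.

Chaudhuri, S., and E. Zivot (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. *Journal of Econometrics* 164.

Chen, W.-K. (2023). A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.

Cocci, M. D., and M. Plagborg-Møller (2025). Standard errors for calibrated parameters. *Review of Economic Studies*. arXiv:2109.08109.

de Oliveira, H., Y. Ishii, and X. Lin (2021). Robust aggregation of correlated information. arXiv:2106.00088.

Donoho, D. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Mathematica Scandinavica* 53.

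Kwapień, S. (1994). A remark on the median and the expectation of convex functions of Gaussian vectors. In *Probability in Banach Spaces 9*. Birkhäuser.

Paouris, G., and P. Valettas (2018). A Gaussian small deviation inequality for convex functions. *Annals of Probability* 46.

Sudakov, V., and B. Tsirelson (1978). Extremal properties of half-spaces for spherically invariant measures. *Journal of Soviet Mathematics* 9.

Székely, G., and N. Bakirov (2003). Extremal probabilities for Gaussian quadratic forms. *Probability Theory and Related Fields* 126.

Vohra, V. (2025). Working paper, as cited in Cha, Sasaki and Tan (2026).
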